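\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Lower bounds for the maximal Schr\"odinger operator\\ on general flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fenves--Tan and Cen--Gao--Zhang proved the sharp lower bound $R^{\frac d{d+2}}$ for the Schr\"odinger maximal function on the square torus, using the arithmetic of $\Z^d$. We show that nearly all of this bound survives on tori with no arithmetic structure. On almost every flat torus of dimension $d\ge5$ we obtain the lower bound $R^{\frac{d-3}{d-1}}$. This determines the critical regularity in Carleson's problem to within $\frac{6}{(d-1)(d+2)}$. We also obtain the sharp exponent $\frac d{d+2}$ on every rational torus of dimension $d\ge2$ and on the eighth power of every rectangular torus, and all exponents below $\frac d{d+6}$ on every flat torus. The main tool is an optimal Diophantine theorem on nearly cubic sublattices of a random lattice.
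\end{abstract}

\section{Introduction}

Let $\Gamma\subset\R^d$ be a lattice, let $\T_\Gamma=\R^d/\Gamma^*$ be the flat torus whose frequencies are $\Gamma$, and put $\Mc f=\sup_{0\le t\le1}|e^{it\Delta}f|$. We look for data $f$ on $\T_\Gamma$ with
\begin{equation}\label{eq:goal}
\supp\hat f\subseteq\{|\xi|\le R\},\qquad \|f\|_{L^2}=1,\qquad \bigl|\{\Mc f\ge cR^\sigma\}\bigr|\ge c,
\end{equation}
where $c>0$ does not depend on $R$. Such an $f$ has $\|\Mc f\|_{L^q}\gtrsim R^\sigma$ for all $q\in[1,\infty]$. Fenves and Tan \cite{FT} achieved \eqref{eq:goal} with $\sigma=\frac d{d+2}$ for $\Gamma=\Z^d$, $d\ge2$, and no lattice allows a larger exponent. Our main theorem treats almost every lattice, with respect to the invariant measure on lattices of a given covolume.

\begin{thm}\label{thm:generic}
Let $d\ge5$. For almost every $\Gamma\subset\R^d$ and all large $R$, there is an $f$ satisfying \eqref{eq:goal} with
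\[
\sigma=\frac{d-3}{d-1}.
\]
More generally, for $d\ge3$ the same holds with every $\sigma<\sigma_d$, where
\[
\sigma_d=\max_{2\le k<d}\ \min\Bigl\{\frac k{k+2},\ \frac{dk^2}{2dk+(k+2)^2(k-1)}\Bigr\}.
\]
\end{thm}

For example, $\sigma_3=\frac37$, $\sigma_4=\frac12$, $\sigma_5=\frac9{16}$ and $\sigma_6=\frac8{13}$.

We can remove the loss altogether on two classes of tori. Call $\Gamma$ \emph{rational} if some dilate of it is integral, meaning that all its inner products are integers.

\begin{thm}\label{thm:sharp}
There is an $f$ satisfying \eqref{eq:goal} with $\sigma=\frac d{d+2}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $d\ge2$, $\Gamma$ is rational, and $R$ is any large number.
\item[(b)] $\Gamma=\theta_1\Z^8\oplus\dots\oplus\theta_r\Z^8$ with arbitrary real $\theta_i>0$, $d=8r$, and $R$ lies in a suitable unbounded set.
\end{enumerate}
\end{thm}

With a larger loss, we need no hypothesis on $\Gamma$ at all.

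\begin{thm}\label{thm:all}
Let $d\ge2$ and $\sigma<\frac d{d+6}$. For every $\Gamma\subset\R^d$ and all large $R$, there is an $f$ satisfying \eqref{eq:goal}.
\end{thm}

Let $s(\Gamma)$ be the infimum of those $s$ for which $e^{it\Delta}f\to f$ almost everywhere as $t\to0$ for all $f\in H^s(\T_\Gamma)$. Stein's maximal principle turns these theorems into bounds for $s(\Gamma)$.

\begin{cor}\label{cor:carleson}
If $d\ge5$, then for almost every $\Gamma$,
\[
1-\frac2{d-1}\le s(\Gamma)\le1-\frac2{d+2}.
\]
If $d\ge3$, then $s(\Gamma)\ge\sigma_d$ for almost every $\Gamma$. If $d\ge2$, then $s(\Gamma)\ge\frac d{d+6}$ for every $\Gamma$, and $s(\Gamma)=\frac d{d+2}$ for the lattices of Theorem \ref{thm:sharp}. In each case, for $s\ge0$ below the stated lower bound there are $f\in H^s(\T_\Gamma)$ and $t_n\to0^+$ with $\limsup_n|e^{it_n\Delta}f|=\infty$ almost everywhere.
\end{cor}

So a typical flat torus has $s(\Gamma)=1-\frac2d+O(d^{-2})$, just as the square torus does, while the Euclidean exponent is always below $\frac12$.

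The examples on the square torus live on a coset of a sublattice similar to $\Z^d$. A typical lattice has no such sublattice, even approximately at the precision required (see Section \ref{sec:gap}). Our observation is that it is enough to give up three dimensions. There are about $D^{dk}$ ways to choose $k$ lattice vectors of length about $D$. For them to support a sharp $k$-dimensional example, $\frac{k(k+1)}2-1$ equations must hold to relative precision $D^{-2(k+2)/k}$. The choices outnumber the constraints when $k\le d-3$, and we show by a second moment argument that this count gives the right answer.

\textbf{Earlier work}. In $\R^d$ the critical exponent is $\frac d{2(d+1)}$. This is due to Carleson \cite{Car} and Dahlberg--Kenig \cite{DK} for $d=1$, and to Bourgain \cite{Bou}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} for $d\ge2$. On tori, the discrete restriction theorem of Bourgain--Demeter \cite[Theorem 2.2]{BD} applies to any separated set of frequencies. For every $\Gamma$, with $p=\frac{2(d+2)}d$ and $\hat f$ supported in $\{|\xi|\le R\}$, it gives $\|e^{it\Delta}f\|_{L^p(\T_\Gamma\times[0,1])}\lessapprox\|f\|_2$. Sobolev embedding in time, as in Compaan--Luc\`a--Staffilani \cite[Proposition 3.1]{CLS}, then gives
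\begin{equation}\label{eq:upper}
\|\Mc f\|_{L^p(\T_\Gamma)}\lessapprox R^{\frac d{d+2}}\|f\|_2,\qquad\text{and so}\qquad s(\Gamma)\le\frac d{d+2}.
\end{equation}
For $\Gamma=\Z^d$ and $d\ge2$, the sharpness of \eqref{eq:upper} was found independently by Fenves--Tan \cite{FT} and Cen--Gao--Zhang \cite{CGZ}. Since then, Li--Wang--Wang \cite{LWW} have proved convergence at $s=\frac d{d+2}$ on these tori, and Demeter \cite{Dem} has shown that the exponent $\frac13$ is not critical on the circle. These four papers concern the square torus. For a general flat torus, the only lower bound we know in the literature is the Euclidean one, which comes from short times.

We take from \cite{FT,CGZ} the idea of using a coset on which the quadratic phase becomes linear along a progression of times. Moving a lattice of peaks by a well-chosen Galilean boost goes back to Luc\`a--Rogers \cite{LR}. Proposition \ref{prop:frames} below is a lower-rank relative of the Diophantine problem for Hecke orbits studied by Ghosh--Gorodnik--Nevo \cite{GGN} and Jana--Kamber \cite{JK}.

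\textbf{Notation}. We write $e(s)=e^{2\pi is}$ and $e^{it\Delta}f(x)=\sum_{\xi\in\Gamma}\hat f(\xi)e(x\cdot\xi+t|\xi|^2)$. Tori carry their probability measures. For $x\in\R^n$, $\tn x$ is the distance to $\Z^n$ in the maximum norm. For a matrix $F$, $\|F\|$ is the operator norm and $\vol F=\det(F^\top F)^{1/2}$. An integer matrix with $m$ rows is \emph{primitive} if its columns extend to a basis of $\Z^m$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$ and on fixed exponents, and outside Section \ref{sec:generic} also on $\Gamma$. The symbol $\lessapprox$ allows a further factor $C_\epsilon X^\epsilon$ for every $\epsilon>0$, where $X$ is the large parameter at hand.

\section{A criterion for large values}

All three theorems use the following lemma.

\begin{lemma}\label{lem:criterion}
Let $J\ge1$ be an integer, $T\ge J$, and $\eta\in\Gamma$. Let $\Sigma\subset\Gamma$ be finite and nonempty, and let $B\subseteq\T_\Gamma$ have positive measure. Suppose that
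\begin{equation}\label{eq:phases}
\tn{|\xi|^2/T}\le\frac1{20J}\quad\text{and}\quad\tn{x\cdot\xi}\le\frac1{20}\qquad(\xi\in\Sigma,\ x\in B).
\end{equation}
Put
\[
\nu=\frac1{|B|}\sum_{|j|<J}\bigl|B\cap(B+2j\eta/T)\bigr|.
\]
Then there is an $f$ with $\supp\hat f\subseteq\eta+\Sigma$ and $\|f\|_2=1$ such that $\Mc f\gtrsim(J|\Sigma||B|/\nu)^{1/2}$ on a set of measure at least $\frac15$.
\end{lemma}

\begin{proof}
Let $f_0(x)=\sum_{\xi\in\Sigma}e(x\cdot(\eta+\xi))$. If $1\le j\le J$ and $x\in B-2j\eta/T$, then \eqref{eq:phases} gives
\[
|e^{i(j/T)\Delta}f_0(x)|=\Bigl|\sum_{\xi\in\Sigma}e\bigl((x+2j\eta/T)\cdot\xi+j|\xi|^2/T\bigr)\Bigr|\ge\frac{|\Sigma|}2.
\]
By Cauchy--Schwarz, the union $E$ of these $J$ translates of $B$ has $|E|\ge J|B|/\nu$.

We now randomize as in \cite{Ste}. Let $n=\lceil1/|E|\rceil$ and $F=\sum_{i\le n}\varepsilon_if_0(\cdot-y_i)$, with independent uniform signs $\varepsilon_i$ and points $y_i$. A given $x$ lies in some $y_i+E$ with probability at least $1-1/e$. In that case, whatever the other signs are, at least one value of $\varepsilon_i$ makes $\Mc F(x)\ge|\Sigma|/2$. Hence $\E|\{\Mc F\ge|\Sigma|/2\}|>\frac3{10}$. Also $\E\|F\|_2^2=n|\Sigma|$. So some realization has $\|F\|_2^2\le10n|\Sigma|$ and $|\{\Mc F\ge|\Sigma|/2\}|\ge\frac15$. Take $f=F/\|F\|_2$.
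\end{proof}

Covering maps of tori preserve measure, so \eqref{eq:goal} passes from a sublattice of finite index to the whole lattice. It also passes from $\Gamma$ to any dilate $\rho\Gamma$, after changing $c$ and $R$ by constant factors. Indeed, one can use the sublattice $m\rho\Gamma$ with an integer $m\ge1/\rho$, which only shortens the times involved.

\begin{proof}[Proof of Corollary \ref{cor:carleson}, given the theorems]
The upper bound is \eqref{eq:upper}. Suppose that $f_R$ satisfies \eqref{eq:goal} for an unbounded set of $R$, and let $0\le s<\sigma$. Choose $R_m$ in this set with $R_m^{\sigma-s}m^{-s}\to\infty$, and put $g_m(x)=f_{R_m}(mx)$. Then $\|g_m\|_{H^s}\lesssim(mR_m)^s$. By rescaling and uniform continuity, there is a finite set of times in $(0,m^{-2}]$ over which the maximum of $|e^{it\Delta}g_m|$ exceeds $cR_m^\sigma/2$ on a set of measure at least $c$. List all these times as a sequence $t_n\to0$. The maximal operator of the Fourier multipliers $e^{it_n\Delta}(1-\Delta)^{-s/2}$ is then not of weak type $(2,2)$. By Stein's principle \cite{Ste}, some $f\in H^s$ has $\limsup_n|e^{it_n\Delta}f|=\infty$ almost everywhere.
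\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We may assume that $\Gamma$ has covolume one. Fix $2\le k<d$, and write
\[
\kappa_n=\frac{n(n+1)}2-1=\frac{(n+2)(n-1)}2.
\]

\subsection{Nearly cubic sublattices}

Let $V\subseteq\R^k/\Z^k$. A \emph{$(D,\delta,V)$-frame} in $\Gamma$ consists of a $d\times k$ matrix $Y$ with columns in $\Gamma$, a vector $\eta\in\Gamma$, and a number $T$, such that
\[
T\asymp D^2,\qquad |\eta|\lesssim D,\qquad \|Y^\top Y/T-I\|\le\delta,\qquad 2Y^\top\eta/T\in V\pmod{\Z^k}.
\]
The implied constants depend only on $d$.

\begin{prop}\label{prop:frames}
Let $0<\beta<dk/\kappa_k$. For each dyadic $D$, let $V_D\subseteq\R^k/\Z^k$ be a Borel set of measure at least $\frac12$. Then almost every $\Gamma$ contains a $(D,D^{-\beta},V_D)$-frame for all large dyadic $D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:generic}, given Proposition \ref{prop:frames}]
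Put $\tau=\min\{\frac2k,\frac\beta{k+2}\}$, $M=\lfloor cD^\tau\rfloor$ and $J=M^k$, with $c=c(d)$ small. The set
\[
V_D=\bigl\{v:\tn{jv}>(10kM)^{-1}\text{ for }1\le j<J\bigr\}
\]
has measure at least $1-J(5kM)^{-k}\ge\frac12$. Given a frame $(Y,\eta,T)$ from the proposition, let
\[
\Sigma=\bigl\{Ym:m\in\{1,\dots,M\}^k\bigr\},\qquad B=\bigl\{x\in\T_\Gamma:\tn{Y^\top x}\le(20kM)^{-1}\bigr\}.
\]
We have $|Ym|^2/T=|m|^2+O(M^2D^{-\beta})$. So if $c$ is small, then \eqref{eq:phases} holds and $J\le T$. The map $x\mapsto Y^\top x$ is a homomorphism of $\T_\Gamma$ onto $\R^k/\Z^k$, whence $|\Sigma||B|\asymp1$. The definition of $V_D$ gives $\nu=1$.

Lemma \ref{lem:criterion} now yields the level $M^{k/2}$ at frequency $O(DM)$. This is \eqref{eq:goal} with $\sigma=\frac{k\tau}{2(1+\tau)}$, for all large $R$. Letting $\beta\uparrow dk/\kappa_k$ along a sequence and choosing the best $k$ gives every $\sigma<\sigma_d$.

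If $k=d-3\ge2$, the value $\beta=2(k+2)/k$ is admissible, since
\[
(k+2)^2(k-1)=k^2(k+3)-4<dk^2.
\]
Then $\tau=2/k$ and $\sigma=\frac k{k+2}=\frac{d-3}{d-1}$.
\end{proof}

\subsection{Two counting lemmas}

Let $\Gc=\{g\in GL_d(\R):\|g\|,\|g^{-1}\|\le C_0\}$, with Lebesgue measure $dg$. The constant $C_0=C_0(d)$ will be taken large. The first lemma is the upper bound half of the Siegel--Rogers mean value formula \cite{Rog}. We need it also in full rank, so we give a proof.

\begin{lemma}\label{lem:mean}
Let $1\le r\le d$, and let $\Phi\ge0$ be measurable on $\R^{d\times r}$. Then
\[
\sum_{\substack{F\in\Z^{d\times r}\\ \operatorname{rank}F=r}}\int_\Gc\Phi(gF)\,dg\lesssim\int_{\R^{d\times r}}\Phi.
\]
\end{lemma}

\begin{proof}
Treating each row of $g$ separately, we see that the image of $dg$ under $g\mapsto gF$ has density $O((\vol F)^{-d})$. This density vanishes at $W$ unless $F\in\Gc W$. In that case $\vol F\asymp\vol W$, and the rows of $F$ lie in the ellipsoid $\{uW:|u|\le C_0\}\subset\R^r$, whose volume is $\asymp\vol W$. If any such $F$ exists, the ellipsoid contains $r$ independent integer vectors, and therefore contains $O(\vol W)$ integer vectors. So $O((\vol W)^d)$ matrices $F$ contribute at $W$, and the total density is $O(1)$.
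\end{proof}

\begin{lemma}\label{lem:siegel}
Let $1\le n<k$, and let $S$ be a positive definite integer $n\times n$ matrix. The number of primitive $C\in\Z^{k\times n}$ with $C^\top C=S$ is $O_\epsilon((\det S)^{\frac{k-n-1}2+\epsilon})$.
\end{lemma}

\begin{proof}
We use Siegel's mass formula (\cite{Sie}, \cite[\S6.8]{Kit}) for primitive representations, which follows from the usual form by M\"obius inversion. Keeping only the class of $\Z^k$ in its genus, it bounds our number by
\[
O\Bigl((\det S)^{\frac{k-n-1}2}\prod_p\alpha_p\Bigr).
\]
Here $\alpha_p$ is the limit as $a\to\infty$ of $p^{-a(kn-n(n+1)/2)}$ times the number of solutions modulo $p^a$ that have rank $n$ modulo $p$.

We claim that $\alpha_p\lesssim1$ for every $p$. If $C$ has rank $n$ modulo $p$, it has a left inverse over $\Z_p$. So the image of the differential $X\mapsto C^\top X+X^\top C$ contains twice every symmetric matrix over $\Z_p$. By Hensel's lemma $\alpha_2\lesssim1$, and for odd $p$ the limit is attained at $a=1$. For odd $p$, choose the columns modulo $p$ in turn. The $i$th column lies in an affine space of dimension $k-i+1$. It is a zero of a quadratic polynomial on that space, and a nonsingular zero since it is independent of the earlier columns. This leaves at most $2p^{k-i}$ choices, so $\alpha_p\le2^n$.

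The primes dividing $2\det S$ therefore contribute $O_\epsilon((\det S)^\epsilon)$. For the other primes, Witt's theorem gives $\alpha_p=\lambda_k/\lambda_{k-n}$. Here $\lambda_m=p^{-m(m-1)/2}|SO_m(\mathbb F_p)|$, taken for the standard form and for the orthogonal complement of $S$ respectively. We have $\lambda_m=1+O(p^{-2})$ for $m\ne2$, while $\lambda_2=1-\bigl(\frac{-b}p\bigr)p^{-1}$ for a form of determinant $b$. The bound $L(1,\chi)\lesssim\log(2\det S)$ for $\chi=\bigl(\frac{-4\det S}\cdot\bigr)$ shows that these primes also contribute $O_\epsilon((\det S)^\epsilon)$.
\end{proof}

\subsection{The second moment}

Let $D$ be large and $\delta$ small. Put $\omega_n=D^{dn}\delta^{\kappa_n}$ for $1\le n\le k$, and assume that $\omega_k\ge1$. Since $\kappa_n/n$ increases with $n$, and $\kappa_k\ge k(k-1)/2$, we have
\begin{equation}\label{eq:delta}
\omega_n\ge1\quad(1\le n\le k),\qquad \delta^{-(k-1)}\le D^{2d}.
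\end{equation}
For $Y\in\R^{d\times k}$ let $T_Y=\tr(Y^\top Y)/k$, and define
\[
\Omega=\bigl\{Y:D^2\le T_Y\le2D^2,\ \|Y^\top Y/T_Y-I\|\le\delta\bigr\}.
\]
The first column of $Y\in\Omega$ ranges over a set of volume $\asymp D^d$. For $a\ge2$, once the earlier columns are given, the $a$th column is confined by $a-1$ slabs and one spherical shell. These are transverse and have thickness $\asymp\delta D$, so they leave volume $\asymp D^d\delta^a$. Thus $|\Omega|\asymp\omega_k$. Likewise, the elements of $\Omega$ whose first $n\ge1$ columns are prescribed form a fibre of volume $O(\omega_k/\omega_n)$.

Let $Z(g)$ be the number of primitive $A\in\Z^{d\times k}$ with $gA\in\Omega$.

\begin{lemma}\label{lem:second}
We have $\int_\Gc Z(g)^2\,dg\lessapprox\omega_k^2$.
\end{lemma}

\begin{proof}
Expand the square as a sum over pairs $(A,A')$. Every matrix that contributes has all its singular values $\asymp D$. Let $n$ be the rank of $U=A\Z^k\cap A'\Z^k$, so that the matrix $(A,A')$ has rank $r=2k-n\le d$.

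By Lemma \ref{lem:mean}, the pairs with $n=0$ contribute $O(\omega_k^2)$. If $n=k$, then $A'=A\gamma$ for a bounded $\gamma\in GL_k(\Z)$, so these pairs contribute $O(\omega_k)$. From now on let $1\le n<k$.

\emph{Step 1: parametrizing the pairs.} For every rank $n$ sublattice of $\Z^k$, fix a reduced basis. Let $C\in\Z^{k\times n}$ be the chosen basis of $A^{-1}U$, and define $C'$ by $AC=A'C'$. Both $C$ and $C'$ are primitive. There are dyadic numbers $1\le\mu_1\le\dots\le\mu_n$ such that the columns of $C$ satisfy $|c_a|\asymp\mu_a$, and
\[
\vol C\asymp h:=\mu_1\cdots\mu_n.
\]
Fix completions $(C,E),(C',E')\in GL_k(\Z)$. Given $C$ and $C'$, the pair $(A,A')$ is determined by $F=(AC,AE,A'E')$, an integer $d\times r$ matrix of rank $r$. Submodularity of volumes gives
\[
1\le\vol F\le\frac{\vol A\,\vol A'}{\vol(AC)}\asymp\frac{D^r}h.
\]
Hence $h\le C_1D^d$ for some constant $C_1\ge1$.

\emph{Step 2: the contribution of one pair $(C,C')$.} Let $m_C$ be the density of the image of Lebesgue measure on $\Omega$ under $Y\mapsto YC$. Apply Lemma \ref{lem:mean} to
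\[
\Phi(W,X,X')=1_\Omega\bigl((W,X)(C,E)^{-1}\bigr)\,1_\Omega\bigl((W,X')(C',E')^{-1}\bigr).
\]
It shows that the contribution is $O(\int m_Cm_{C'})$, and we know that $\int m_{C'}=|\Omega|$. Write $C=OP$, where $O$ has orthonormal columns and $|\det P|=\vol C$. The set $\Omega$ is invariant under right multiplication by orthogonal matrices, so the fibre bound gives $m_C\lesssim h^{-d}\omega_k/\omega_n$. The contribution of $(C,C')$ is therefore
\begin{equation}\label{eq:onepair}
O\bigl(\omega_k^2\,\omega_n^{-1}h^{-d}\bigr).
\end{equation}

\emph{Step 3: counting the pairs $(C,C')$.} Fix $\mu=(\mu_1,\dots,\mu_n)$. There are $O(h^k)$ integer matrices whose $a$th column has length $O(\mu_a)$ for each $a$. Each of our sublattices has $\gtrsim\prod_{a<b}\mu_b/\mu_a$ bases of this size, obtained by adding multiples of earlier columns to later ones. So the number of $C$ is $O(h^k\prod_{a<b}\mu_a/\mu_b)$.

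Now fix $C$, and put $S=C^\top C$ and $S'=C'^\top C'$. If $(C,C')$ contributes, then $YC=Y'C'$ for some $Y,Y'\in\Omega$. It follows that $|c_a'|\asymp\mu_a$, that $\det S'\asymp h^2$, and that $T_{Y'}S'_{ab}=T_YS_{ab}+O(\delta D^2\mu_a\mu_b)$. Using the entry $(1,1)$ to eliminate $T_Y/T_{Y'}$, we get
\[
S'_{ab}=\frac{S'_{11}}{S_{11}}S_{ab}+O(\delta\mu_a\mu_b).
\]
Since $S'$ is an integer matrix, it takes $O\bigl(\mu_1^2\prod'\max\{1,\delta\mu_a\mu_b\}\bigr)$ values, where $\prod'$ runs over $a\le b$ with $(a,b)\ne(1,1)$. By Lemma \ref{lem:siegel}, each value comes from $\lessapprox h^{k-n-1}$ matrices $C'$.

Multiply these counts by \eqref{eq:onepair}, and use $2k-n\le d$. The total contribution of $\mu$ is $\lessapprox\omega_k^2\Psi(\mu)$, where
\[
\Psi(\mu)=\frac{\mu_1^2}{\omega_nh}\ \prod_{a<b}\frac{\mu_a}{\mu_b}\ {\prod}'\max\{1,\delta\mu_a\mu_b\}.
\]
There are $O((\log D)^n)$ choices of $\mu$, so it remains to show that $\Psi\lesssim1$.

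\emph{Step 4: maximizing $\Psi$.} In the variables $\log\mu_a$, the function $\log\Psi$ is convex, and the conditions $1\le\mu_1\le\dots\le\mu_n$, $h\le C_1D^d$ define a simplex. It is enough to check the vertices. At $\mu=(1,\dots,1)$ we have $\Psi=\omega_n^{-1}\le1$. Any other vertex has $i$ entries equal to $1$, followed by $m=n-i\ge1$ entries equal to $L$, where $L^m=h=C_1D^d$. Since $m\le k-1$, \eqref{eq:delta} gives $\delta L^2\ge1$.

If $i=0$, then
\[
\Psi=\omega_n^{-1}h^{-1}L^2(\delta L^2)^{\kappa_n}=D^{-dn}h^n\asymp1.
\]
If $i\ge1$, then $\kappa_n=\kappa_i+im+m(m+1)/2$, and so
\[
\Psi=\omega_n^{-1}h^{-1-i}(\delta L^2)^{m(m+1)/2}\max\{1,\delta L\}^{im}
\asymp\max\bigl\{D^{-2di}\delta^{-\kappa_i-im},\ \omega_i^{-1}\bigr\}.
\]
Here $\kappa_i+im\le in\le i(k-1)$. Both terms are therefore at most $1$, by \eqref{eq:delta}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frames}}

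Keep the assumptions on $D$ and $\delta$, and let $|V|\ge\frac12$. Let $\mathcal E(D,\delta,V)$ be the set of lattices of covolume one that contain a $(D,\delta,V)$-frame. Writing $\mathbb P$ for the invariant probability measure, we first show that
\begin{equation}\label{eq:positive}
\mathbb P\bigl(\mathcal E(D,\delta,V)\bigr)\gtrapprox1.
\end{equation}

Let $\Omega'$ be the set of pairs $(Y,\eta)$ with $Y\in\Omega$, $2Y^\top\eta/T_Y\in V$, and
\[
\eta=Yu+\eta',\qquad u\in[-1,1]^k,\qquad Y^\top\eta'=0,\qquad D\le|\eta'|\le2D.
\]
We have $2Y^\top\eta/T_Y=2(I+O(\delta))u$, which covers a unit cube as $u$ varies. Hence $|\Omega'|\gtrsim D^d\omega_k$. Viewed as $d\times(k+1)$ matrices, the elements of $\Omega'$ have all singular values $\asymp D$.

Since $k<d$, a positive proportion of the integer $d\times k$ matrices with entries in $[-D,D]$ are primitive \cite{MRW}. Discarding the nearly singular ones leaves $\gtrsim D^{dk}$ primitive matrices $A$ with all singular values $\asymp D$. Append an integer column to each, so that the resulting matrix $F_A$ again has all singular values $\asymp D$.

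If $C_0$ is large, the image of $dg$ under $g\mapsto gF_A$ has density $\gtrsim D^{-d(k+1)}$ at every $W\in\Omega'$. Indeed, $gF_A=W$ prescribes $g$ on the column span of $F_A$. On the orthogonal complement, $g$ may be any map close to an isometry onto the orthogonal complement of the span of $W$. So the number $Z'(g)$ of these $A$ with $gF_A\in\Omega'$ satisfies
\[
\int_\Gc Z'(g)\,dg\gtrsim D^{dk}D^{-d(k+1)}|\Omega'|\gtrsim\omega_k.
\]
Since $Z'\le Z$, Cauchy--Schwarz and Lemma \ref{lem:second} give $|\{Z'>0\}|\gtrapprox1$. The map $g\mapsto|\det g|^{-1/d}g\Z^d$ sends $\{Z'>0\}$ into $\mathcal E(D,\delta,V)$, and it sends $dg$ to a measure bounded by a constant times $\mathbb P$. This proves \eqref{eq:positive}.

To pass to full measure we use a Hecke operator. For a prime $\ell$, let $\mathcal H_\ell\phi(\Gamma)$ be the average of $\phi(\ell^{-1/d}\Gamma')$ over the sublattices $\Gamma'\subset\Gamma$ of index $\ell$. By Clozel--Oh--Ullmo \cite{COU}, there is a $\vartheta=\vartheta(d)>0$ such that
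\[
\Bigl\|\mathcal H_\ell\phi-\int\phi\,d\mathbb P\Bigr\|_{L^2(\mathbb P)}\lesssim\ell^{-\vartheta}\|\phi\|_{L^2(\mathbb P)}.
\]
Choose $\gamma>0$ with $\beta\kappa_k\le(1-\gamma)dk$, and a prime $\ell\asymp D^{\gamma d}$. Then \eqref{eq:positive} applies to $\mathcal E=\mathcal E(D^{1-\gamma},D^{-\beta},V_D)$, and Chebyshev's inequality gives
\[
\mathbb P(\mathcal H_\ell1_{\mathcal E}=0)\lesssim\ell^{-2\vartheta}/\mathbb P(\mathcal E)\lessapprox D^{-2\vartheta\gamma d}.
\]
If $\mathcal H_\ell1_{\mathcal E}(\Gamma)>0$, then $\Gamma$ contains $\ell^{1/d}$ times a lattice in $\mathcal E$. A frame $(Y,\eta,T)$ in that lattice gives the $(D,D^{-\beta},V_D)$-frame $(\ell^{1/d}Y,\ell^{1/d}\eta,\ell^{2/d}T)$ in $\Gamma$. The exceptional probabilities are summable over dyadic $D$, so the Borel--Cantelli lemma finishes the proof. \qed

\section{Proof of Theorem \ref{thm:sharp}}

In place of the complex multiplication used in \cite{FT}, we take isotropic subgroups modulo an integer, as in \cite{CGZ} and in Kneser's construction of neighbouring lattices. The resulting sublattice need not be similar to $\Gamma$. All we need is the following fact. An integral lattice $L$ with Gram determinant $\mathfrak d$ satisfies $\mathfrak dL^*\subseteq L$. Its nonzero vectors have length at least $1$, so by Minkowski's second theorem it has a basis of vectors of length $O_{\mathfrak d}(1)$.

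\subsection{Rational tori}

After a dilation, $\Gamma$ is integral. Let $\mathfrak d$ be its Gram determinant, let $m=\lfloor d/2\rfloor\ge1$, and let $\ell\equiv1\pmod{8\mathfrak d}$ be a large prime. Both $-1$ and $\mathfrak d$ are squares modulo $\ell$. So $\Gamma\otimes\Z_\ell$ has coordinates in which
\[
|\xi|^2=x_1y_1+\dots+x_my_m+z^2,
\]
with $z$ absent if $d$ is even. Define
\[
\Lambda=\{\xi\in\Gamma:y\equiv0\bmod\ell^2,\ z\equiv0\bmod\ell\}.
\]
This sublattice has index $\ell^d$, and its inner products are divisible by $\ell^2$. Thus $\ell^{-1}\Lambda$ is integral with Gram determinant $\mathfrak d$. In particular, $\Lambda$ has a basis of vectors of length $O(\ell)$, and $\mathfrak d\ell^2\Lambda^*\subseteq\Lambda$.

Put $T=J=\ell^2$, $M=T^{1/d}$ and $R=T^{1/2}M$, and let
\begin{equation}\label{eq:SigmaB}
\Sigma=\{\xi\in\Lambda:|\xi|\le R\},\qquad B=\{x\in\T_\Gamma:\dist(x,\Lambda^*)\le(20R)^{-1}\}.
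\end{equation}
Then \eqref{eq:phases} holds, $|\Sigma|\asymp M^d$, and $|B|\asymp M^{-d}$. Choose $\eta$ uniformly from a set of representatives of $\Gamma/\Lambda$ of length $O(\ell)$. If $B$ meets $B+2j\eta/T$, then
\begin{equation}\label{eq:close}
\dist(2\mathfrak dj\eta,\Lambda)\lesssim\ell/M.
\end{equation}
We estimate the probability of \eqref{eq:close} for $0<|j|<\ell^2$.

If $\ell\nmid j$, then $2\mathfrak dj\eta$ is uniform in $\Gamma/\Lambda$. Since $d\ge2$ we have $\ell/M\ge1$, so the probability is $O((\ell/M)^d\ell^{-d})=O(\ell^{-2})$.

If $\ell\mid j$, then $2\mathfrak dj\eta$ is uniform in $(\ell\Gamma+\Lambda)/\Lambda$, a group of order $\ell^m$. Every vector of $\ell\Gamma+\Lambda$ has squared length divisible by $\ell$, so this lattice is $\ell^{1/2}$-separated. The probability is therefore
\[
\lesssim\ell^{-m}\bigl(1+(\ell^{1/2}/M)^d\bigr)=\ell^{-m}+\ell^{d/2-m-2}\lesssim\ell^{-1}.
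\]

Summing over $j$ gives $\E\nu\lesssim1$. For some $\eta$, Lemma \ref{lem:criterion} then yields the level $\ell=R^{d/(d+2)}$ at frequency $O(R)$. Every large dyadic interval contains an admissible prime $\ell$, so (a) follows. \qed

\subsection{Eighth powers of rectangular tori}

Since $2E_8\subset\Z^8$, we may replace $\Gamma$ by $\theta_1E_8\oplus\dots\oplus\theta_rE_8$, with new values of the $\theta_i$. Over every $\Z_p$, the lattice $E_8$ is a sum of four hyperbolic planes. So for each $b\ge1$ there are coordinates $x,y\in(\Z/b\Z)^4$ on $E_8/bE_8$ in which the inner product is $x\cdot y'+x'\cdot y$. For $g\mid b$, let $L_b(g)\subseteq E_8$ be defined by $y\equiv0\bmod g$. It has index $g^4$, and $g^{-1/2}L_b(g)$ is integral with Gram determinant $1$.

By Dirichlet's theorem, there are arbitrarily large integers $T$, and integers $b_i$, with
\[
\theta_i^2b_i/T=1+O(T^{-1-1/r})\qquad(1\le i\le r).
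\]
Put $L_i=L_{b_i}(b_i)$ and $\Lambda=\bigoplus\theta_iL_i$, so that $\Lambda^*=\bigoplus(\theta_ib_i)^{-1}L_i$. Let $J=T$, $M=T^{1/d}$ and $R=T^{1/2}M$, and define $\Sigma$ and $B$ by \eqref{eq:SigmaB}. Again $|\Sigma||B|\asymp1$. For $\xi=(\theta_i\xi_i)\in\Sigma$, each $|\xi_i|^2/b_i$ is an integer of size $O(M^2)$. Hence $\tn{|\xi|^2/T}\lesssim M^2T^{-1-1/r}=o(1/J)$, and \eqref{eq:phases} holds.

Let $\eta=(\theta_i\eta_i)$, where the $\eta_i$ are independent uniform representatives of $E_8/L_i$ of length $O(T^{1/2})$. Suppose that $|j|<T$ and that $B$ meets $B+2j\eta/T$. Multiplying the $i$th component by $\theta_ib_i$, we find
\[
\dist(2j\eta_i,L_i)\lesssim T/R+T^{1/2-1/r}\lesssim T^{1/2}/M\qquad(1\le i\le r).
\]
Let $g_i=\gcd(2j,b_i)$ and $h_i=b_i/g_i$. Then $2j\eta_i$ is uniform in $L_{b_i}(g_i)/L_i$, a group of order $h_i^4$, and $L_{b_i}(g_i)$ is $g_i^{1/2}$-separated. So the $i$th event has probability $O(h_i^{-4}+M^{-8})$. By independence, all $r$ events occur with probability $O(T^{-1}+\sum_ih_i^{-4r})$. Each value $h$ of $h_i$ arises from $O(h)$ values of $j$. Therefore $\E\nu\lesssim1+\sum_hh^{1-4r}\lesssim1$, and Lemma \ref{lem:criterion} gives (b). \qed

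\section{Proof of Theorem \ref{thm:all}}

Choose a basis of $\Gamma$, with Gram matrix $Q$. Frequencies are then vectors $n\in\Z^d$ of squared length $n^\top Qn$, the torus is $\R^d/\Z^d$, and the translation in Lemma \ref{lem:criterion} is by $2jQ\eta/T$. We round $TQ^{-1}$ to an integer matrix whose inverse is, modulo $1$, a small multiple of the square of a linear form. We then take for $\Sigma$ a Bohr set on which that linear form is small.

\subsection{Rounding the metric}

The second step below is a variant of Linnik's argument on the least quadratic nonresidue \cite{Lin}.

\begin{lemma}\label{lem:round}
Fix $0<\varepsilon<\frac12$. Let $T$ be large and $H=T^\varepsilon$. There are a symmetric $G\in\Z^{d\times d}$, a vector $w\in\Z^d$ and an integer $1\le h\le H$ such that, with $P=\det G$,
\[
\|G-TQ^{-1}\|\lesssim H,\qquad G^{-1}-\frac hPww^\top\in\Z^{d\times d}.
\]
\end{lemma}

\begin{proof}
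Start with a symmetric integer matrix $G=TQ^{-1}+O(1)$. We will change some entries by at most $H$. Throughout, the leading principal minors satisfy $P_i\asymp T^i$, with $P_0=1$.

\emph{Step 1: coprime minors.} For $i=2,\dots,d$ in turn, we adjust $b=G_{i-1,i}=G_{i,i-1}$ so that $\gcd(P_{i-1},P_i)=1$. This does not affect $P_0,\dots,P_{i-1}$. The Desnanot--Jacobi identity gives
\[
P_iP_{i-2}\equiv-(P_{i-2}b+b_0)^2\pmod{P_{i-1}},
\]
with $b_0$ independent of $b$. By induction $\gcd(P_{i-2},P_{i-1})=1$. By inclusion--exclusion, an interval of length $H$ contains $H\varphi(P_{i-1})/P_{i-1}+O(T^{o(1)})>0$ integers $b$ for which $P_{i-2}b+b_0$ is coprime to $P_{i-1}$. Any of them will do.

Put $A=P_{d-1}$. Adding an integer $g\in[1,H]$ to $G_{dd}$ changes the determinant to $P=P_d+gA$, which is still coprime to $A$.

\emph{Step 2: choosing $g$ and $h$.} Fix an integer $r$ with $r\varepsilon\ge2d+2$, and let $\rho=\varepsilon/(4r+4)$. Call $q\in(1,T^{d+1}]$ \emph{bad} if some primitive character $\chi$ modulo $q$ has
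\[
\max_{X\le H}\Bigl|\sum_{m\le X}\chi(m)\Bigr|>HT^{-\rho}.
\]
A bad $q$ exceeds $HT^{-\rho}$. The large sieve \cite[Theorem 7.13]{IK} states that
\[
\sum_{q\le K}\ \sum_{\chi\text{ primitive mod }q}\Bigl|\sum_{m\le N}a_m\chi(m)\Bigr|^2\le(N+K^2)\sum_m|a_m|^2.
\]
Apply it to the $r$th power of the character sum. For each $X\le H$, the sum of $|\sum_{m\le X}\chi(m)|^{2r}$ over primitive characters of modulus at most $T^{d+1}$ is $\lessapprox H^{2r}$. After halving the threshold, it is enough to test $O(T^\rho)$ values of $X$. So there are $\lessapprox T^{(2r+1)\rho}$ bad moduli. Each of them divides $P_d+gA$ for $O(T^\rho)$ values of $g$, since $\gcd(P_d,A)=1$. As $T^{(2r+2)\rho}=H^{1/2}$, we can fix $g$ so that $P$ has no bad divisor.

There are $T^{o(1)}$ real characters modulo $P$. Consider
\[
\sum_{\chi\text{ real}}\ \sum_{h\le H}\chi(hA).
\]
The principal character contributes $\gtrapprox H$. Every other character is induced from a modulus that is not bad, so by M\"obius inversion it contributes $\lessapprox HT^{-\rho}$ in absolute value. The double sum is thus positive. Hence $hA\equiv u^2\pmod P$ for some $h\le H$ and some unit $u$.

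\emph{Step 3: the inverse.} By Jacobi's identity, every $2\times2$ minor of $\adj G$ is divisible by $P$. The $(d,d)$ entry of $\adj G$ is $A$. If $v$ is its last column, it follows that $A\adj G\equiv vv^\top\pmod P$. Taking $w\equiv u^{-1}v$, we get $\adj G\equiv hww^\top\pmod P$.
\end{proof}

\subsection{The Bohr set}

Choose $0<\gamma<\frac d{d+3}$ with $\frac\gamma{2-\gamma}>\sigma$, which is possible because $\sigma<\frac d{d+6}$. Apply Lemma \ref{lem:round} with a small $\varepsilon$. Then $P\asymp T^d$ and $\|Q/T-G^{-1}\|\lesssim H/T^2$. Put
\[
J=\lfloor T^\gamma\rfloor,\qquad X=\frac T{HJ^{1/2}},\qquad Y=\frac{P^{1/2}}{HJ^{1/2}},\qquad V=\frac{X^dY}P.
\]
Since $V\asymp T^{d/2}J^{-(d+1)/2}H^{-d-1}$, we have $V\ge J$ when $\varepsilon$ is small and $T$ is large. Let
\[
\Lc=\{(n,y)\in\Z^d\times\Z:y\equiv w\cdot n\bmod P\},\qquad\Kc=[-X,X]^d\times[-Y,Y].
\]
Let $\Sigma$ be the projection of $\Lc\cap\Kc$ to $\Z^d$. The projection is injective because $2Y<P$. With $c=\frac1{20(d+1)}$, define
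\[
B=\bigcup_{a\in\Z,\ |a|\le cP/Y}\Bigl(\frac{aw}P+\Bigl[-\frac cX,\frac cX\Bigr]^d\Bigr)\subseteq\R^d/\Z^d.
\]
For $(n,y)\in\Lc\cap\Kc$ we have, modulo $1$,
\[
\frac{n^\top Qn}T\equiv\frac{hy^2}P+O\Bigl(\frac{HX^2}{T^2}\Bigr)=O\Bigl(\frac1{HJ}\Bigr),\qquad\frac{aw}P\cdot n\equiv\frac{ay}P.
\]
So \eqref{eq:phases} holds.

The box $\Kc$ may contain more points of $\Lc$ than its volume suggests. We measure this by
\[
N=\#\{a\in\Z:|a|\le P/Y,\ \tn{aw/P}\le2/X\}\ge1.
\]
No point lies in more than $N$ of the cubes that make up $B$. Next, take $\phi\in C_c^\infty((-1,1)^{d+1})$ with $0\le\phi\le1$, $\hat\phi\ge0$, and $\hat\phi\gtrsim1$ on $[-2,2]^{d+1}$. The lattice $\Lc$ has covolume $P$, and its dual contains $(aw/P+m,-a/P)$ for all $a\in\Z$ and $m\in\Z^d$. Poisson summation therefore gives $\sum_{\Lc}\phi(n/X,y/Y)\gtrsim VN$. These two observations show that
\begin{equation}\label{eq:sizes}
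|B|\gtrsim\frac1{VN},\qquad|\Sigma|\gtrsim VN.
\end{equation}

It remains to bound $\nu$. We claim that for $0<|j|<J$,
\begin{equation}\label{eq:resonant}
\#\{n\in\Sigma-\Sigma:\tn{2jQn/T}\le1/X\}\le N.
\end{equation}
Lift such an $n$ to $(n,y)\in\Lc\cap2\Kc$, and put $a=2jhy$. Then $|a|\le4JHY\le P/Y$, and modulo $\Z^d$ we have
\[
\frac{aw}P\equiv2jG^{-1}n=\frac{2jQn}T+O\Bigl(\frac1{HX}\Bigr).
\]
So $a$ is counted by $N$. If $n$ and $n'$ give the same $a$, then $P\mid w\cdot(n-n')$, and hence $n-n'\in G\Z^d$. The nonzero vectors of $G\Z^d$ have length $\gtrsim T$, while $X=o(T)$. Thus $n=n'$, which proves \eqref{eq:resonant}.

Let $F(x)=|\Sigma|^{-2}|\sum_{n\in\Sigma}e(n\cdot x)|^2$. Then $1_B\le4F$ and $0\le\hat F\le|\Sigma|^{-1}1_{\Sigma-\Sigma}$. Choose $\eta\in\Z^d$ with probability proportional to $\psi(\eta/(HX))$, where $\psi\ge0$ is a fixed smooth bump function. By Poisson summation, $|\E e(\eta\cdot\theta)|\lesssim T^{-d}$ whenever $\tn\theta>1/X$. Since $|\Sigma-\Sigma|\le T^d$, \eqref{eq:resonant} gives, for $0<|j|<J$,
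\[
\E\,\bigl|B\cap(B+2jQ\eta/T)\bigr|\le16\sum_n\hat F(n)^2\,\bigl|\E e(\eta\cdot2jQn/T)\bigr|\lesssim\frac N{|\Sigma|^2}.
\]
By \eqref{eq:sizes}, $\E\nu\lesssim1+J/V\lesssim1$ and $|\Sigma||B|\gtrsim1$. For some $\eta$, Lemma \ref{lem:criterion} yields the level $J^{1/2}\asymp T^{\gamma/2}$ at frequency $O(HX)=O(T^{1-\gamma/2})$. Since $T$ is an arbitrary large number, the theorem follows. \qed

\section{The remaining gap}\label{sec:gap}

We have not determined whether $s(\Gamma)=\frac d{d+2}$ for every $\Gamma$, or for almost every $\Gamma$. We can show that nearly cubic sublattices will not settle the question, because the range of $\beta$ in Proposition \ref{prop:frames} is optimal up to its endpoint.

Indeed, let $2\le k\le d$ and $\beta>dk/\kappa_k$. With $\delta\asymp D^{-\beta}$, Lemma \ref{lem:mean} bounds the measure of the set of $g\in\Gc$ for which $g\Z^{d\times k}$ meets $\Omega$ by $O(D^{dk-\beta\kappa_k})$. This is summable over dyadic $D$, for any $C_0$. So for almost every $\Gamma$ and all large $T$, no matrix $Y$ with $k$ columns in $\Gamma$ satisfies $\|Y^\top Y/T-I\|\le T^{-\beta/2}$. To reach the exponent $\frac d{d+2}$ by the construction of Section \ref{sec:generic}, one would need $k=d$ and $\beta=\frac{2(d+2)}d$. This exceeds $d^2/\kappa_d$ for every $d\ge2$.

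This suggests that $s(\Gamma)<\frac d{d+2}$ for almost every $\Gamma$, but we prove no upper bound beyond \eqref{eq:upper}. We also do not know whether the asymptotic formula $s(\Gamma)=1-\frac2d+O(d^{-2})$ holds without an exceptional set.

\end{document}
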